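\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath}
\usepackage[margin=2.5cm]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\C}{\mathbb{C}}
\newcommand{\B}{\mathbb{B}}
\newcommand{\K}{\mathcal{K}}

\begin{document}
\title{Block layouts and the query complexity of noncommutative polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study quantum circuits that evaluate a polynomial in noncommuting matrices, given a block encoding of a linear arrangement, or layout, of those matrices. Shen, Wu, Yuan, Zhang, and Zhang showed that a contractive polynomial of degree $D$ can be implemented at normalization $1+\tau$ with $O(D/\sqrt{\tau})$ forward queries, and with $D$ queries for a row layout. They asked which other layouts need only $D$ queries. For polynomials with matrix coefficients, we show that these are exactly the layouts that reduce to a direct sum of full rectangular blocks. For every other layout, the worst-case cost has exact order $D/\sqrt{\tau}$ when $D\ge3$, and exact synthesis can be impossible. We also find the sharp constant for a family of scalar polynomials, and prove that fewer than $4D$ queries give exact synthesis for every layout once inverse queries are allowed.
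\end{abstract}

\maketitle

\section{Introduction}

\subsection{One-variable setting}
Let $P$ be a polynomial of degree $D$ with $|P|\le 1$ on the unit circle $\mathbb{T}$. Completing $P$ to a unit vector by the Fej\'er--Riesz theorem and then removing one degree at a time gives a factorization
\begin{equation}\label{eqn:onevar}
P(x)=C_D\begin{bmatrix}x&0\\0&1\end{bmatrix}C_{D-1}\cdots C_1\begin{bmatrix}x&0\\0&1\end{bmatrix}C_0,
\end{equation}
where the $C_n$ are constant contractions. Formulas of this kind are the basis of quantum signal processing \cite{lc17,gslw19,mw24}. Indeed, if a contraction $X$ is available as a corner of a unitary $U$, then \eqref{eqn:onevar} describes a circuit that calls $U$ exactly $D$ times and has $P(X)$ as a corner. No circuit can use fewer calls, and $P$ does not have to be scaled down. Below, we determine when these two features survive in several noncommuting variables.

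\subsection{Multivariable setting}
Let $x=(x_1,\dots,x_g)$ be noncommuting variables. A \emph{layout} is a linear pencil
\[ L(x)=L_1x_1+\dots+L_gx_g \]
with linearly independent $p\times q$ coefficients. It records how the matrices in a tuple $X$ are placed inside the one block $L(X)=\sum L_j\otimes X_j$ that a circuit can access. Let $\B_L$ be the set of $g$-tuples of square matrices, of all sizes, with $\|L(X)\|\le1$. Throughout, polynomials may have rectangular matrix coefficients, and
\[ \|P\|_L:=\sup\{\|P(X)\|:X\in\B_L\}. \]
An \emph{$N$-query product} is a polynomial of the form
\begin{equation}\label{eqn:product}
C_N\big((L\otimes I_{r_N})\oplus I_{k_N}\big)C_{N-1}\cdots C_1\big((L\otimes I_{r_1})\oplus I_{k_1}\big)C_0,
\end{equation}
where $r_n,k_n\ge0$ and the $C_n$ are constant contractions. These are precisely the polynomials implemented by circuits that make $N$ calls to a block encoding of $L(X)$ and no calls to its inverse; see Lemma \ref{lem:circuit}. For a margin $\tau\ge0$, let $Q_\tau(P)$ be the least $N$ such that $P/(1+\tau)$ is an $N$-query product, with $Q_\tau(P)=\infty$ if there is none. The worst-case cost is
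\[ Q_L(D,\tau):=\sup\{Q_\tau(P):\deg P\le D,\ \|P\|_L\le1\}. \]
Comparing degrees shows that $Q_L(D,\tau)\ge D$.

Factorizations like \eqref{eqn:product}, with no control on the length, go back to Blecher and Paulsen \cite{bp91}. On the quantum side, multivariable signal processing began with Rossi and Chuang \cite{rc22}; see \cite{lw25} for obstructions at a fixed ancilla size and \cite{low26} for an approach through transfer functions. The closest work to ours is that of Shen, Wu, Yuan, Zhang, and Zhang \cite{swyzz26}. They give a general construction with $O(D/\sqrt\tau)$ queries and a factorization for the row layout with $D$ queries and no dependence on the margin. In \cite[Section 6]{swyzz26}, they raise the following question:
\begin{center}
``Which other layouts permit synthesis at the degree?''
\end{center}
Two recent papers treat related models. Gao and Ji \cite{gj26} obtain exact synthesis with $2D$ queries for polynomials in free reflections. Wang, Zhuang, Dou, Chen, and Guo \cite{wzdcg26} study commuting Hermitian inputs with both forward and inverse queries. There the worst-case cost has order $\tau^{-1/4}$ when the degree and the number of variables are fixed and at least two. We know of no earlier lower bound in the model \eqref{eqn:product} that grows as $\tau\to0$.

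\subsection{Outline and Main Results}
Section \ref{sec:prelim} collects the facts we need about circuits and Agler decompositions. Section \ref{sec:upper} contains the upper bounds, and Section \ref{sec:example} works out a family of examples. Section \ref{sec:inverse} treats inverse queries. In Section \ref{sec:lower}, we prove the general lower bound and complete the classification.

To state the results, we need a normal form. A nonzero pencil is \emph{irreducible} if the only pairs of subspaces with $L_jS\subseteq S'$ and $L_j^*S'\subseteq S$ for all $j$ are $(0,0)$ and $(\C^q,\C^p)$. After constant unitary changes of basis and removal of zero rows and columns, every layout is a direct sum of irreducible blocks. Call a block \emph{redundant} if deleting it does not change $\|L(X)\|$ for any $X$. Deleting redundant blocks one at a time leaves a \emph{reduced} layout
\[ \bigoplus_{b\in\mathcal B}L^b,\qquad L^b \text{ of size } p_b\times q_b. \]
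Its coefficients are still linearly independent, so $g\le\sum_b p_bq_b$. We say that $L$ is \emph{saturated} if equality holds. In other words, after a linear change of variables, every entry of every remaining block is a variable of its own.

Rows, columns, full rectangular arrays, and $\operatorname{diag}(x_1,\dots,x_g)$ are saturated. The layouts
\[ \begin{bmatrix}x_1&x_2\\0&x_3\end{bmatrix},\qquad \begin{bmatrix}x_1&x_2\\x_2&x_3\end{bmatrix},\qquad \begin{bmatrix}x_1&x_2\end{bmatrix}\oplus\begin{bmatrix}x_1\\x_2\end{bmatrix} \]
are not. Our main result answers the question above and shows that only two behaviors occur.

\medskip
\noindent{\bf Theorem~\ref{thm:main}.} {\it Let $L$ be a layout.
\begin{itemize}
\item[a.] If $L$ is saturated, then $Q_L(D,\tau)=D$ for all $D\ge1$ and $\tau\ge0$.
\item[b.] If $L$ is not saturated, then there is a $c>0$ such that for all $D\ge3$ and $0<\tau\le1$,
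\[ c\,\frac{D}{\sqrt\tau}\le Q_L(D,\tau)\le 2.1\,\frac{D}{\sqrt\tau}. \]
Moreover, $Q_L(D,0)=\infty$ for all $D\ge3$.
\end{itemize}}
\medskip

So the general bound of \cite{swyzz26} has the optimal order for every layout that is not saturated. The lower bound also holds if the margin is replaced by an approximation error. Equivalently, synthesis at the degree is possible exactly when $\operatorname{span}\{L_j\}$ is an injective operator space; see Corollary \ref{cor:injective}.

The polynomials behind the general lower bound have matrix coefficients. A \emph{pattern} is a layout in which each entry is zero or a variable, and each variable occurs once. For patterns, scalar polynomials suffice, degree two is included, and we can identify the constant.

\medskip
\noindent{\bf Theorem~\ref{thm:pattern}.} {\it Let $L$ be a pattern that is not saturated. Then, after relabeling, $L$ contains the submatrix $\left[\begin{smallmatrix}x_1&x_2\\x_3&0\end{smallmatrix}\right]$. For $D\ge2$, the polynomial $T_D=x_1+x_2x_1^{D-2}x_3$ satisfies $\|T_D\|_L=1$, $Q_0(T_D)=\infty$, and
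\[ \Big|Q_\tau(T_D)-\frac{\pi(D-1)}{\sqrt{8\tau}}\Big|\le\frac{3D}2\qquad\text{for } 0<\tau\le1. \]}
\medskip

These obstructions disappear when the block encoding can be run backwards.

\medskip
\noindent{\bf Theorem~\ref{thm:inverse}.} {\it Let $L$ be any layout, and let $\|P\|_L\le1$ and $\deg P\le D$, where $D\ge1$. Then a circuit with fewer than $4D$ forward and inverse queries has output exactly $P(X)$, for every $X\in\B_L$ and every oracle for $X$.}
\medskip

We count only queries. Gate counts and classical preprocessing are not addressed here.

\section{Circuits \& Agler Decompositions}\label{sec:prelim}

All Hilbert spaces below are finite dimensional, and we omit tensor factors of the identity when they are clear. A polynomial that vanishes on $\B_L$ is zero, because $\B_L$ contains a neighborhood of the origin in every size.

Fix an integer $a$. An \emph{oracle} for a tuple $X\in\B_L$ acting on $H$ is a unitary $U$ on $\C^a\otimes H$ whose upper left $p\times q$ corner is $L(X)$. A \emph{forward query} is an operator $(U\otimes I_r)\oplus I_k$, and an \emph{inverse query} is the adjoint of one. A \emph{circuit} is a product of queries and constant unitary matrices, which act as the identity on $H$. Its \emph{output} is a fixed corner of this product.

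\begin{lemma}\label{lem:circuit}
\begin{itemize}
\item[a.] For every $N$-query product $P$, there is a circuit with $N$ forward queries whose output is $P(X)$ for all $X\in\B_L$ and all oracles for $X$.
\item[b.] Let $a\ge p+q$. Suppose the output of a circuit with $N$ forward queries is within $\epsilon$ of $P(X)$ for all $X\in\B_L$ and all oracles for $X$. Then some $N$-query product $\widetilde P$ satisfies $\|P-\widetilde P\|_L\le\epsilon$.
\end{itemize}
\end{lemma}

\begin{proof}
Each factor in \eqref{eqn:product} is a corner of a constant unitary or of a forward query. Give each of these unitaries its own auxiliary summand, and let it act as the identity on the auxiliary summands of the others. Then the product of the corners is a corner of the product, which proves (a).

For (b), every $X\in\B_L$ has an oracle $U$, by the Halmos dilation. The operators $(I_p\oplus\zeta I)U(I_q\oplus\omega I)$ with $\zeta,\omega\in\mathbb T$ are also oracles for $X$. The corresponding output is a polynomial in $\zeta$ and $\omega$, so its average over $\mathbb T^2$ is its value at $\zeta=\omega=0$. This value is obtained by replacing $U$ with $L(X)\oplus0$. It therefore equals $\widetilde P(X)$ for an $N$-query product $\widetilde P$ that depends only on the circuit.
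\end{proof}

All of our lower bounds come from the next observation. It allows us to test an $N$-query product at points slightly outside $\B_L$.

\begin{lemma}\label{lem:weights}
Let $Y$ be a tuple on $H$, and let $G_0,\dots,G_N$ be invertible operators on $H$ such that
\begin{equation}\label{eqn:weights}
\|G_nG_{n-1}^{-1}\|\le1\quad\text{and}\quad\|L(G_nYG_{n-1}^{-1})\|\le1\qquad\text{for }1\le n\le N.
\end{equation}
Then every $N$-query product $\widetilde P$ satisfies $\|G_N\widetilde P(Y)G_0^{-1}\|\le1$.
\end{lemma}

\begin{proof}
The $G_n$ commute with constant matrices. Insert $G_n^{-1}G_n$ beside $C_n$ in \eqref{eqn:product} for $0<n<N$. Then every factor is a contraction.
\end{proof}

For the upper bounds, we need an Agler decomposition \cite{ag90,bmv18} with a degree bound and no margin. The following is a hereditary form of the convex Positivstellensatz of Helton, Klep, and McCullough \cite{hkm12}, and the proof follows their method. Finite certificates of this type are also used in \cite{swyzz26}. Identities involving adjoints are formal, meaning that the coefficients of $v^*w$ agree for all words $v,w$.

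\begin{proposition}\label{prop:agler}
Let $\|P\|_L\le1$ and $\deg P\le D$, where $D\ge1$. Then there are an integer $r$ and polynomials $R,h$ with $\deg R\le D$ and $\deg h\le D-1$ such that
\begin{equation}\label{eqn:agler}
I-P^*P=R^*R+h^*\big((I-L^*L)\otimes I_r\big)h.
\end{equation}
Consequently, there is a constant contraction $W$ with
\begin{equation}\label{eqn:W}
W\begin{bmatrix}I\\(L\otimes I_r)h\end{bmatrix}=\begin{bmatrix}P\\h\end{bmatrix}.
\end{equation}
\end{proposition}

\begin{proof}
Suppose $P$ has $n$ columns, and let $\mathcal P_k$ be the space of $1\times n$ polynomials of degree at most $k$. Let $\mathcal C$ be the convex cone generated by the $f^*f$ with $f\in\mathcal P_D$ and the $h^*(I-L^*L)h$ with $h\in\C^q\otimes\mathcal P_{D-1}$. Real linear functionals $\phi$ on the span of $\mathcal C$ correspond to Hermitian forms $f\mapsto\phi(f^*f)$ on $\mathcal P_D$.

Let $\phi_0$ correspond to the norm $\|\sum f_ww\|^2=\sum\rho^{|w|}\|f_w\|^2$. If $\rho>0$ is small, then $\phi_0(h^*(I-L^*L)h)\ge\frac12\|h\|^2$. Now $\mathcal C$ is a linear image of a product of two cones of positive semidefinite matrices, and $\phi_0$ bounds the traces of these matrices. Hence $\mathcal C$ is closed.

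If $I-P^*P\notin\mathcal C$, then some $\phi$ is nonnegative on $\mathcal C$ and negative at $I-P^*P$. After adding a small multiple of $\phi_0$, we may assume that $\phi$ defines an inner product on $\mathcal P_D$. Let $E$ be the orthogonal projection onto $\mathcal P_{D-1}$ and define $X_jf=x_jEf$. Since $\phi\ge0$ on $\mathcal C$, we have $\|L(X)\|\le1$. Let $u\in\C^n\otimes\mathcal P_D$ list the rows of $I_n$. Then $P(X)u$ lists the rows of $P$, and so
\[ \|P(X)u\|^2=\phi(P^*P)>\phi(I)=\|u\|^2. \]
This contradicts $\|P\|_L\le1$ and proves \eqref{eqn:agler}.

By \eqref{eqn:agler}, the coefficients of the columns $(I;(L\otimes I_r)h)$ and $(P;h;R)$ have the same Gram matrix. So a partial isometry maps the first column to the second, and discarding the rows of $R$ gives $W$.
\end{proof}

\section{Synthesis at the Degree and General Upper Bounds}\label{sec:upper}

Equation \eqref{eqn:W} describes a network in which $h$ is fed back through $L$. For a saturated layout, sorting $h$ by degree shows that no feedback is actually present.

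\begin{theorem}\label{thm:saturated}
Let $L$ be saturated. If $\|P\|_L\le1$ and $\deg P\le D$, then $P$ is a $D$-query product.
\end{theorem}

\begin{proof}
We may assume $D\ge1$. The reduced layout has the same ball as $L$ and is a corner of $L$, so we may also assume that $L=\bigoplus_bL^b$ is reduced. By saturation, we can take the entries $z^b_{ij}$ of the blocks as our variables.

Apply Proposition \ref{prop:agler}. The polynomial $h$ splits into \emph{channels} $h_\nu$, with $r$ channels for each block. A channel of type $b$ has $q_b$ rows and is acted on by $L^b$. A unitary change of basis among the channels of one type preserves \eqref{eqn:W}, with a new contraction $W$. For each type, choose an orthonormal basis of $\C^r$ adapted to the increasing subspaces $\{\mu:\deg\sum\mu_\nu h_\nu\le k\}$, beginning with $\{\mu:\sum\mu_\nu h_\nu=0\}$. Then discard the zero channels. After this, for channels of a single type,
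\begin{equation}\label{eqn:adapted}
\deg\sum_\nu\mu_\nu h_\nu=\max\{\deg h_\nu:\mu_\nu\ne0\}\qquad\text{for all }\mu\neq0.
\end{equation}

Let $h^{(k)}$ collect the channels of degree $k$, and let $y^{(k)}=Z^{(k)}h^{(k)}$, where $Z^{(k)}$ is the corresponding direct sum of blocks $L^b$. Thus
\[ W\big(I;y^{(0)};\dots;y^{(D-1)}\big)=\big(h^{(0)};\dots;h^{(D-1)};P\big). \]
We claim that $W$ is block lower triangular. Fix a row of $h^{(k)}$. In the corresponding row of $W$, let $w_{\nu i}$ be the entry that multiplies row $i$ of $L^bh_\nu$. Then our row of $h^{(k)}$ is a constant plus
\[ \sum_{b,i,j}z^b_{ij}\Big(\sum_{\nu\text{ of type }b}w_{\nu i}h_\nu\Big)_j. \]
Words with different first letters cannot cancel. So each $\sum_\nu w_{\nu i}h_\nu$ is zero or has degree less than $k$. By \eqref{eqn:adapted}, we have $w_{\nu i}=0$ whenever $\deg h_\nu\ge k$, which proves the claim.

It remains to write the triangular contraction $W$ as a cascade. Set $S_0=I$ and $W_0=W$. Suppose that $S_k$ is a $k$-query product and that $W_k$ is a block lower triangular contraction with
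\[ W_k\big(S_k;y^{(k)};\dots;y^{(D-1)}\big)=\big(h^{(k)};\dots;h^{(D-1)};P\big). \]
Write $W_k=\left[\begin{smallmatrix}A&0\\B&C\end{smallmatrix}\right]$, where $AS_k=h^{(k)}$, and let $\Delta=(I-A^*A)^{1/2}$. For all vectors $u$ and $y$,
\[ \|Bu+Cy\|^2\le\|\Delta u\|^2+\|y\|^2. \]
Hence $B=B'\Delta$, where $[\,B'\ \ C\,]$ is a contraction. Define
\[ S_{k+1}:=\begin{bmatrix}\Delta S_k\\y^{(k)}\end{bmatrix}=\big(I\oplus Z^{(k)}\big)\begin{bmatrix}\Delta\\A\end{bmatrix}S_k,\qquad W_{k+1}:=[\,B'\ \ C\,]. \]
Since $Z^{(k)}$ is a corner of some $L\otimes I_{r'}$, the polynomial $S_{k+1}$ is a $(k+1)$-query product. With its first two block columns merged, $W_{k+1}$ is block lower triangular. After $D$ steps, we obtain $P=W_DS_D$.
\end{proof}

Theorem \ref{thm:saturated} also gives upper bounds for general layouts, since every layout sits inside a full rectangular array. Let $P^{[j]}$ denote the homogeneous part of $P$ of degree $j$. For $K\in L^1(\mathbb R)$, write
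\[ \widehat K(t)=\int_{\mathbb R}K(\theta)e^{it\theta}\,d\theta\qquad\text{and}\qquad K*P=\sum_j\widehat K(j)P^{[j]}. \]

\begin{lemma}\label{lem:multiplier}
Let $L$ be any layout and let $\|P\|_L\le1$. If $\|K\|_1\le1$ and $\widehat K(j)=0$ for all integers $j>N$, then $K*P$ is an $N$-query product.
\end{lemma}

\begin{proof}
Let $Z$ be a $p\times q$ matrix of independent variables and set $\mathbf Z=Z\otimes I_r$. With $W$ from \eqref{eqn:W}, define
\[ F(Z)=W_{11}+W_{12}\mathbf Z(I-W_{22}\mathbf Z)^{-1}W_{21}. \]
As $W$ is a contraction, $\|F(Z)\|\le1$ whenever $\|Z\|<1$. Iterating \eqref{eqn:W} gives $F^{[j]}(L(x))=P^{[j]}(x)$ for all $j$. The polynomial
\[ \sum_{j=0}^N\widehat K(j)F^{[j]}(Z)=\int_{\mathbb R}F(e^{i\theta}Z)K(\theta)\,d\theta \]
has norm at most one for $\|Z\|<1$, and hence for $\|Z\|\le1$. By Theorem \ref{thm:saturated}, it is an $N$-query product for the layout $Z$. Now substitute $Z=L(x)$.
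\end{proof}

Part (a) of the next theorem is a case of the factorization theorem in \cite{ps87}, and the order of growth in part (b) is due to \cite{swyzz26}. We need the explicit constants in Sections \ref{sec:example} and \ref{sec:inverse}.

\begin{theorem}\label{thm:upper}
Let $L$ be any layout, let $\|P\|_L\le1$, and suppose that $P^{[j]}=0$ unless $d\le j\le D$, where $D\ge1$.
\begin{itemize}
\item[a.] If $d=D$, then $Q_0(P)\le D$.
\item[b.] For $\tau>0$, we have $\displaystyle Q_\tau(P)\le\frac{D+d}2+\pi(D-d)\sqrt{\frac{1+\tau}{8\tau}}$.
\item[c.] $Q_1(P)<4D/3$.
\end{itemize}
\end{theorem}

\begin{proof}
We use Bohman's kernel \cite{bo60}. For $M>0$, let $\psi(t)=\sqrt{2/M}\cos(\pi t/M)$ on $[-M/2,M/2]$, extended by zero, and let $K_0=|\widehat\psi|^2/2\pi$. Then $K_0$ is even and nonnegative, and $\widehat K_0$ vanishes outside $(-M,M)$. By Plancherel's theorem,
\[ \int K_0(\theta)\,d\theta=1\qquad\text{and}\qquad\int\theta^2K_0(\theta)\,d\theta=\frac{\pi^2}{M^2}. \]
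Set $j_0=(D+d)/2$, $w=(D-d)/2$, and $K(\theta)=e^{-ij_0\theta}K_0(\theta)$. Then $\widehat K(j)=0$ for $j\ge j_0+M$. If $d=D$ and $M=1$, then $K*P=P$, and Lemma \ref{lem:multiplier} gives (a). This also gives (b) when $d=D$.

Now let $d<D$, and let $\mathcal R$ be the space of polynomials of the same size as $P$ whose terms have degrees in $[d,D]$. For $R\in\mathcal R$ and $X\in\B_L$, the function $\theta\mapsto e^{-ij_0\theta}R(e^{i\theta}X)$ has frequencies in $[-w,w]$. By Bernstein's inequality, its second derivative has norm at most $w^2\|R\|_L$. Since $K_0$ is even, Taylor's formula gives
\[ \|K*R-R\|_L\le\frac{\pi^2w^2}{2M^2}\|R\|_L. \]
Choose $M=\pi w\sqrt{(1+\tau)/(2\tau)}$, so that this constant equals $\tau/(1+\tau)$. Then $R\mapsto K*R$ is invertible on $\mathcal R$, and its inverse has norm at most $1+\tau$. So $P/(1+\tau)=K*R$ with $\|R\|_L\le1$, and Lemma \ref{lem:multiplier} gives (b).

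For (c), let $M=D/3$ and define $K$ by $\widehat K=\frac1{2M}\mathbf 1_{[0,D+M]}*\mathbf 1_{[-M,0]}$. Then $\widehat K=\frac12$ on $[0,D]$, and $\widehat K(t)=0$ for $t\ge4D/3$. By the Cauchy--Schwarz inequality and Plancherel's theorem, $\|K\|_1\le\frac1{2M}\sqrt{(D+M)M}=1$. Apply Lemma \ref{lem:multiplier} once more.
\end{proof}

\begin{corollary}\label{cor:samenorm}
If two layouts satisfy $\|L(X)\|=\|L'(X)\|$ for all $X$, then they have the same $N$-query products.
\end{corollary}

\begin{proof}
By Theorem \ref{thm:upper}(a), each layout is a one-query product for the other. Substitute this into \eqref{eqn:product}.
\end{proof}

\section{Example: Patterns}\label{sec:example}

In this section, we compute the lower bound explicitly in the simplest case. Associate to a pattern the bipartite graph that joins row $i$ to column $j$ when the $(i,j)$ entry is a variable. If every component of this graph is a complete bipartite graph, then the pattern is saturated. Otherwise, some row and column lie at distance exactly three, and a shortest path between them gives the submatrix in the following theorem.

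\begin{theorem}\label{thm:pattern}
Let $L$ be a pattern that is not saturated. Then, after relabeling, $L$ contains the submatrix $\left[\begin{smallmatrix}x_1&x_2\\x_3&0\end{smallmatrix}\right]$. For $D\ge2$, the polynomial $T_D=x_1+x_2x_1^{D-2}x_3$ satisfies $\|T_D\|_L=1$, $Q_0(T_D)=\infty$, and
\[ \Big|Q_\tau(T_D)-\frac{\pi(D-1)}{\sqrt{8\tau}}\Big|\le\frac{3D}2\qquad\text{for } 0<\tau\le1. \]
\end{theorem}

\begin{proof}
For $X\in\B_L$ and any vector $u$,
\[ \begin{bmatrix}X_1&X_2\\X_3&0\end{bmatrix}\begin{bmatrix}u\\X_1^{D-2}X_3u\end{bmatrix}=\begin{bmatrix}T_D(X)u\\X_3u\end{bmatrix}. \]
This matrix and $X_1$ are contractions, so $\|T_D(X)u\|\le\|u\|$. Equality holds at $X=(1,0,\dots,0)$. The upper bound for $Q_\tau(T_D)$ follows from Theorem \ref{thm:upper}(b) with $d=1$, since $\sqrt{1+\tau}\le1+\tau/2$.

For the lower bound, let $\tau\ge0$ and suppose that $T_D/(1+\tau)$ is an $N$-query product. Set $m=D-1$ and $\nu=\lceil N/m\rceil$. We will show that
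\begin{equation}\label{eqn:sec}
1+\tau\ge\sec\frac{\pi}{2\nu+1}.
\end{equation}
Fix $0<\theta<\pi/(2\nu+1)$, and choose $t_0>0$ with $t_0+(2\nu+1)\theta<\pi$. Define
\[ \beta=\frac1{2\cos\theta},\qquad t_j=t_0+2j\theta,\qquad\gamma_j=\frac{\sin(t_j+\theta)}{\sin t_j}\qquad\text{for }0\le j\le\nu. \]
The numbers $\gamma_j=\cos\theta+\sin\theta\cot t_j$ are positive and decreasing. For $1\le j\le\nu$, the identity $2\cos\theta\sin t=\sin(t+\theta)+\sin(t-\theta)$ gives
\[ 1-\frac{\beta}{\gamma_{j-1}}=\beta\,\frac{\sin t_j}{\sin(t_j-\theta)}\qquad\text{and}\qquad1-\beta\gamma_j=\beta\,\frac{\sin(t_j-\theta)}{\sin t_j}. \]
These two numbers are positive and have product $\beta^2$. It follows that
\[ M_j:=\begin{bmatrix}\beta&\sqrt{\beta/\gamma_{j-1}}\\\sqrt{\beta\gamma_j}&0\end{bmatrix} \]
is a contraction, because $I-M_j^*M_j$ has determinant zero and a positive diagonal entry.

On a space with orthonormal basis $e_0,\dots,e_D$, define
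\[ Y_1e_0=\beta e_D,\qquad Y_3e_0=\sqrt\beta\,e_1,\qquad Y_1e_k=e_{k+1}\ \ (1\le k<m),\qquad Y_2e_m=\sqrt\beta\,e_D. \]
All other values of $Y_1,Y_2,Y_3$, and all other variables, are zero. Then $T_D(Y)e_0=(\sec\theta)e_D$. For $0\le n\le N$, let $G_n$ fix $e_0$ and $e_D$, and set
\[ G_ne_k=\sqrt{\gamma_{\lceil(n-k+1)/m\rceil}}\;e_k\qquad\text{for }1\le k\le m. \]
The $G_n$ are decreasing. Up to permutations and zero rows and columns, $L(G_nYG_{n-1}^{-1})$ equals $M_{\lceil n/m\rceil}\oplus I_{m-1}$. So Lemma \ref{lem:weights} gives $\sec\theta\le1+\tau$, and \eqref{eqn:sec} follows.

In particular, $\tau=0$ is impossible. If $\tau>0$, then \eqref{eqn:sec} and $\sec\theta\ge1+\theta^2/2$ give $2\nu+1\ge\pi/\sqrt{2\tau}$. Therefore
\[ N>m(\nu-1)\ge(D-1)\Big(\frac{\pi}{\sqrt{8\tau}}-\frac32\Big). \qedhere\]
\end{proof}

\section{Inverse Queries}\label{sec:inverse}

By Theorem \ref{thm:pattern}, even $x_1+x_2x_3$ can fail to have an exact circuit with forward queries. We now show that inverse queries always repair this. The strategy is to complete $P$ to an isometry using the remaining rows of the oracle, and then to apply oblivious amplitude amplification \cite{bccks14}. This strategy was used for commuting Hermitian inputs in \cite{wzdcg26}.

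\begin{theorem}\label{thm:inverse}
Let $L$ be any layout, and let $\|P\|_L\le1$ and $\deg P\le D$, where $D\ge1$. Then a circuit with fewer than $4D$ forward and inverse queries has output exactly $P(X)$, for every $X\in\B_L$ and every oracle for $X$.
\end{theorem}

\begin{proof}
Let $y$ be an $(a-p)\times q$ matrix of new variables. With $R$ and $h$ from \eqref{eqn:agler}, define
\[ \widehat L(x,y)=\begin{bmatrix}L(x)\\y\end{bmatrix}\qquad\text{and}\qquad\Psi=\begin{bmatrix}P\\R\\(y\otimes I_r)h\end{bmatrix}. \]
Then $\deg\Psi\le D$ and $I-\Psi^*\Psi=h^*\big((I-\widehat L^*\widehat L)\otimes I_r\big)h$, so $\|\Psi\|_{\widehat L}\le1$.

Let $U$ be an oracle for $X$. Its first $q$ block columns form an isometry $\widehat L(X,S)$. So $U$ is also an oracle for $(X,S)$ in the layout $\widehat L$, and $\Psi(X,S)$ is an isometry. By Theorem \ref{thm:upper}(c) and Lemma \ref{lem:circuit}(a), there is a circuit $V$ with $N<4D/3$ forward queries and output
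\[ A:=J^*VJ'=\tfrac12\Psi(X,S), \]
where $J$ and $J'$ are constant isometries. As $A^*A=I/4$,
\[ -J^*V(2J'J'^*-I)V^*(2JJ^*-I)VJ'=3A-4AA^*A=\Psi(X,S). \]
This circuit makes $3N<4D$ queries, and $P(X)$ is a corner of it.
\end{proof}

\section{Layouts That Are Not Saturated}\label{sec:lower}

This section is devoted to the general lower bound.

\begin{theorem}\label{thm:lower}
Let $L$ be a layout that is not saturated. There is a $c_0>0$ with the following property. For each $D\ge3$, there is a polynomial $P$ with $\deg P\le D$ and $\|P\|_L\le1$ such that, for every $N\ge0$ and every $N$-query product $\widetilde P$ of the same size,
\[ \|P-\widetilde P\|_L\ge\frac{c_0}{(1+N/D)^2}. \]
\end{theorem}

\subsection{Notation and Summary}
By Corollary \ref{cor:samenorm}, we may assume that $L=\bigoplus_bL^b$ is reduced. We allow rectangular tuples $X\colon F\to F'$, since padding with zeros makes them square without changing any $\|L^b(X)\|$. A block is \emph{active} at $X\ne0$ if $\|L^b(X)\|=\|L(X)\|$. When $\|L(X)\|=1$, let
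\[ \K(X):=\ker\big(I-L(X)^*L(X)\big)\subseteq\C^q\otimes F. \]
For $z\in V\otimes F$, $f\in F$, and $\xi\in V$, we use the partial inner products
\[ z[f]:=(I\otimes f^*)z\in V\qquad\text{and}\qquad\xi^*z:=(\xi^*\otimes I)z\in F. \]

The proof imitates Section \ref{sec:example}. Since $L$ is not saturated, some nonzero functional on the blocks vanishes on $L$. This functional replaces the zero entry of the pattern. We close a feedback loop through it, and because it vanishes on $L$, the result is a polynomial $P$. We then construct a point where $P$ attains its norm and where one direction is carried around the loop without appearing in the input or the output. Changing the weight of that direction slowly lets us apply Lemma \ref{lem:weights} just outside $\B_L$.

\subsection{Peak Points}
We first isolate each block. The lemma below is close to results on peaking representations in \cite{ar10} and on smooth boundary points of free spectrahedra in \cite{hkv18}. We give a direct proof.

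\begin{lemma}\label{lem:peak}
For each block $b$, there is a tuple $X^b\colon F\to F'$ with $\|L(X^b)\|=1$ such that $\K(X^b)$ is spanned by a single unit vector $\kappa\in\C^{q_b}\otimes F$. Moreover, with $\lambda=L(X^b)\kappa$,
\[ \{\kappa[f]:f\in F\}=\C^{q_b}\qquad\text{and}\qquad\{\lambda[f']:f'\in F'\}=\C^{p_b}. \]
\end{lemma}

\begin{proof}
Consider the nonzero tuples, of all sizes, at which $b$ is the only active block. They exist because $b$ is not redundant, and they form an open set in each size. For such an $X$, let $\kappa_1,\dots,\kappa_r$ be a basis of the top eigenspace of $L^b(X)^*L^b(X)$, and let $\lambda_i=L^b(X)\kappa_i$. Define subspaces of matrices by
\[ S=\{(\kappa_1[f],\dots,\kappa_r[f]):f\in F\},\qquad S'=\{(\lambda_1[f'],\dots,\lambda_r[f']):f'\in F'\}. \]
Choose $X$ so that $r$ is minimal and, subject to this, $\dim S+\dim S'$ is maximal. Scale it so that $\|L(X)\|=1$.

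Fix $j$ and $f\in F$. Form $X^\epsilon\colon F\to F'\oplus\C$ by appending the row $\epsilon f^*$ to $X_j$ and a zero row to each of the other matrices. Then
\[ L^b(X^\epsilon)^*L^b(X^\epsilon)=L^b(X)^*L^b(X)+\epsilon^2E,\qquad E:=L_j^{b*}L^b_j\otimes ff^*. \]
For small $\epsilon>0$, the top eigenvalue $\mu_\epsilon$ has multiplicity at most $r$, and hence exactly $r$ by minimality. So its eigenspace has a basis $\kappa_i^\epsilon$ that tends to $\kappa_i$ as $\epsilon\to0$. The new spaces $S^\epsilon$ and $S'^\epsilon$ contain approximations to every element of $S$ and $S'$, respectively. In addition, $S'^\epsilon$ contains $L^b_j(\kappa_1^\epsilon[f],\dots,\kappa_r^\epsilon[f])$, which comes from the new row. Maximality therefore forces $L^b_jS\subseteq S'$. Appending a column instead gives $L_j^{b*}S'\subseteq S$.

Since $L^b$ is irreducible, Burnside's theorem shows that the matrices $L_j^{b*}L^b_k$ generate the algebra $M_{q_b}$. Thus $S$ is a left $M_{q_b}$-module, so it consists of all matrices that vanish on some subspace of $\C^r$. That subspace is zero because the $\kappa_i$ are independent. Hence $S$ contains all $q_b\times r$ matrices, and likewise $S'$ contains all $p_b\times r$ matrices.

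Finally, suppose $r\ge2$. Then we can choose $j$ and $f$ with $L^b_j\kappa_1[f]\ne0$ and $\kappa_2[f]=0$. The first condition gives $\mu_\epsilon>1$. The second gives $E\kappa_2=0$, so $\kappa_2$ is still an eigenvector with eigenvalue $1$. It is then orthogonal to $\kappa_2^\epsilon$, which contradicts $\kappa_2^\epsilon\to\kappa_2$. So $r=1$.
\end{proof}

\subsection{The Two Stages of the Loop}
Let $\varepsilon_1,\dots,\varepsilon_r$ be the standard basis of $\C^r$. A \emph{matched pair} consists of unit vectors
\[ \xi=\sum_{i=1}^r\xi_i\otimes\varepsilon_i\in\C^q\otimes\C^r,\qquad\eta=\sum_{i=1}^r\eta_i\otimes\varepsilon_i\in\C^p\otimes\C^r, \]
with the following properties. For each $i$, there is a block $b(i)$ with $\xi_i\in\C^{q_{b(i)}}$ and $\eta_i\in\C^{p_{b(i)}}$. The $\xi_i$ are pairwise orthogonal, the $\eta_i$ are pairwise orthogonal, and $\|\xi_i\|=\|\eta_i\|>0$. The \emph{gain} of the pair is the linear form
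\[ \alpha(x):=\eta^*(L(x)\otimes I_r)\xi. \]

Given a matched pair, let $X^\circ=\bigoplus_iX^{b(i)}\colon F^\circ\to F'^\circ$, with the summands from Lemma \ref{lem:peak}. Their peak vectors $\kappa_1,\dots,\kappa_r$ form an orthonormal basis of $\K(X^\circ)$. Set
\[ \lambda_i=L(X^\circ)\kappa_i,\qquad\kappa^\circ=\sum_i\kappa_i\otimes\varepsilon_i,\qquad\lambda^\circ=\sum_i\lambda_i\otimes\varepsilon_i. \]
By Lemma \ref{lem:peak}, both $\xi^*\kappa^\circ$ and $\eta^*\lambda^\circ$ are nonzero.

The first stage of the loop is supplied by the failure of saturation.

\begin{lemma}\label{lem:zero}
There is a matched pair with gain zero.
\end{lemma}

\begin{proof}
As $g<\sum_bp_bq_b$, some block diagonal matrix $S$ of trace norm one satisfies $\operatorname{tr}(S^*L_j)=0$ for all $j$. A singular value decomposition of each block gives $S=\sum_i\eta_i\xi_i^*$ for a matched pair. Its gain is $\operatorname{tr}(S^*L(x))=0$.
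\end{proof}

The vectors $\xi^*\kappa^\circ$ and $\eta^*\lambda^\circ$ of this first stage may have different lengths. The second stage corrects for that. We need one preliminary fact.

\begin{lemma}\label{lem:amplify}
There are a tuple $X$ with $\|L(X)\|=1$, a vector $z\in\K(X)$, and unit vectors $\xi\in\C^q$ and $\eta\in\C^p$, with $\|\xi_b\|=\|\eta_b\|$ in every block, such that
\[ \xi^*z=0\qquad\text{and}\qquad\eta^*L(X)z\ne0. \]
There are also such data with $\xi^*z\ne0$ and $\eta^*L(X)z=0$.
\end{lemma}

\begin{proof}
The second statement follows by applying the first to the layout $\sum L_j^*x_j$ and taking adjoints. For the first, fix $x^0\in\C^g$ with $\|L(x^0)\|=1$, and let $b$ be active at $x^0$. If $q_b\ge2$, take $X=x^0$, a unit vector $z\in\K(x^0)\cap\C^{q_b}$, a unit vector $\xi\in\C^{q_b}$ orthogonal to $z$, and $\eta=L(x^0)z$.

Now suppose $q_b=1$. A single irreducible column is saturated, so there must be another block. Let $n$ be minimal such that a block other than $b$ is active at some nonzero tuple $\C^n\to\C^{n'}$, for some $n'$. The nonzero tuples of this size form a connected set. It is covered by the closed set where $b$ is active and the closed set where some other block is active. The first set is nonempty, since it contains $x^0$ padded with zeros. So there is a tuple $X$ with $\|L(X)\|=1$ at which both $b$ and some $b'\ne b$ are active.

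Choose nonzero vectors $z_b\in\C\otimes\C^n$ and $z_{b'}\in\C^{q_{b'}}\otimes\C^n$ in $\K(X)$, and let $z=z_b+z_{b'}$. The subspace $\{\zeta^*z_{b'}:\zeta\in\C^{q_{b'}}\}$ must be all of $\C^n$. Otherwise, we could restrict $X$ to it while keeping $b'$ active, contrary to the choice of $n$. So there is a unit vector $\xi=\xi_b+\xi_{b'}$ with $\xi_b\ne0$ and $\xi^*z=0$. Choose $\eta_b$ and $\eta_{b'}$ with the required norms and with $\eta_b^*L(X)z_b\ne0$. Then one of the two vectors $\eta=\pm\eta_b+\eta_{b'}$ satisfies $\eta^*L(X)z\ne0$.
\end{proof}

\begin{lemma}\label{lem:balance}
Let $\varrho>0$. There are a matched pair $(\xi,\eta)$, a tuple $X^\bullet$ with $\|L(X^\bullet)\|=1$, and a vector $\kappa^\bullet\in\K(X^\bullet)\otimes\C^r$ with the following property. For
\[ X=X^\circ\oplus X^\bullet,\qquad\kappa=\kappa^\circ\oplus\kappa^\bullet,\qquad\lambda=(L(X)\otimes I_r)\kappa, \]
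we have $\|\eta^*\lambda\|=\varrho\,\|\xi^*\kappa\|$.
\end{lemma}

\begin{proof}
Let $\mathcal M$ be the set of matched pairs with exactly one index for each block. This set is connected, and all of its members have the same $X^\circ$ and $\kappa^\circ$. Let $X^\bullet$ be the direct sum of the two tuples from Lemma \ref{lem:amplify}. If $z\in\K(X^\bullet)$, then its block components $z_b$ also lie in $\K(X^\bullet)$, and we set $\kappa^\bullet=\sum_bz_b\otimes\varepsilon_b$. The ratio
\[ \frac{\|\eta^*\lambda\|^2}{\|\xi^*\kappa\|^2}=\frac{\|\eta^*\lambda^\circ\|^2+\big\|\sum_b\eta_b^*L(X^\bullet)z_b\big\|^2}{\|\xi^*\kappa^\circ\|^2+\big\|\sum_b\xi_b^*z_b\big\|^2} \]
is a positive continuous function on the connected set $\mathcal M\times\K(X^\bullet)$. The two pairs from Lemma \ref{lem:amplify} lie in the closure of $\mathcal M$. Take $z$ to be a large multiple of one of the two vectors from that lemma, and let $(\xi,\eta)$ approach the corresponding pair. This makes the ratio arbitrarily large in one case and arbitrarily small in the other. So it takes the value $\varrho^2$.
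\end{proof}

We now join the stages, labeling their data by $\sigma=1,2$. For stage $1$, take the pair from Lemma \ref{lem:zero}, with $X^1=X^\circ$, $\kappa^1=\kappa^\circ$, and $\lambda^1=\lambda^\circ$. For stage $2$, apply Lemma \ref{lem:balance} with $\varrho=\|\xi^{1*}\kappa^1\|/\|\eta^{1*}\lambda^1\|$. Multiplying $\kappa^2$ and $\lambda^2$ by one positive constant, we obtain
\begin{equation}\label{eqn:lengths}
\|\eta^{1*}\lambda^1\|=\|\xi^{2*}\kappa^2\|\qquad\text{and}\qquad\|\eta^{2*}\lambda^2\|=\|\xi^{1*}\kappa^1\|.
\end{equation}

Fix a small $t>0$. By Lemma \ref{lem:peak}, each stage has vectors $f\in F^\circ$ and $f'\in F'^\circ$ of norm at most one such that $\kappa^\sigma[f]=t\xi^\sigma$ and $\lambda^\sigma[f']=t\eta^\sigma$. Enlarge $F^\circ$ and $F'^\circ$, and extend $X^\circ$ by zero. Adding components in the new directions, we may assume that $f$ and $f'$ are unit vectors. We may also assume that the domains and codomains of $X^1$ and $X^2$ all have the same dimension.

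Note that $\langle\xi^{\sigma*}\kappa^\sigma,f\rangle=t=\langle\eta^{\sigma*}\lambda^\sigma,f'\rangle$. Together with \eqref{eqn:lengths}, this shows that the pair $(f',\eta^*\lambda)$ of each stage has the same Gram matrix as the pair $(f,\xi^*\kappa)$ of the other stage. So we can identify the codomain of each stage with the domain of the other, by a unitary that matches these pairs. This yields tuples $X^1\colon H_1\to H_2$ and $X^2\colon H_2\to H_1$, unit vectors $e_\sigma\in H_\sigma$, and vectors $h_\sigma\in H_\sigma$ such that
\begin{equation}\label{eqn:split}
\begin{aligned}
\kappa^1&=u^1+\xi^1\otimes h_1,&\qquad\lambda^1&=v^1+\eta^1\otimes h_2,\\
\kappa^2&=u^2+\xi^2\otimes h_2,&\qquad\lambda^2&=v^2+\eta^2\otimes h_1.
\end{aligned}
\end{equation}
Here $\xi^{\sigma*}u^\sigma=0$ and $\eta^{\sigma*}v^\sigma=0$. By the choice of $f$ and $f'$, we also have
\begin{equation}\label{eqn:hidden}
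u^1[e_1]=0,\qquad u^2[e_2]=0,\qquad v^1[e_2]=0,\qquad v^2[e_1]=0.
\end{equation}

The next lemma describes what happens when the directions $e_1,e_2$ are reweighted. For either stage, write $M=L(X^\circ)$, $\Pi=I\otimes ff^*$, and $\Pi'=I\otimes f'f'^*$.

\begin{lemma}\label{lem:slack}
There are constants $\mu,\Gamma,s_0>0$ such that, for both stages and all $-s_0\le s'\le s\le s_0$,
\[ \big\|\exp(s'\Pi')\,M\exp(-s\Pi)\big\|\le1-\mu(s-s')+\Gamma(s^2+s'^2). \]
\end{lemma}

\begin{proof}
Within one stage, $\kappa_i[f]=t'\xi_i$ and $\lambda_i[f']=t'\eta_i$ for a constant $t'>0$. Since the pair is matched, there is a $\mu>0$ such that
\[ \|\Pi'Mz\|^2=\|\Pi z\|^2\ge\mu\|z\|^2\qquad\text{for all }z\in\K(X^\circ). \]
The operator in the lemma equals $M+E+O(s^2+s'^2)$, where $E=s'\Pi'M-sM\Pi$. For $z\in\K(X^\circ)$, we have $\langle Ez,Mz\rangle=-(s-s')\|\Pi z\|^2$.

Choose $\gamma>0$ with $M^*M\le1-\gamma$ on $\K(X^\circ)^\perp$. If $z$ is a unit vector whose component in $\K(X^\circ)^\perp$ has norm $y$, then
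\[ \|(M+E)z\|^2\le1-\gamma y^2-2\mu(s-s')(1-y^2)+4\|E\|y+\|E\|^2. \]
When $2\mu(s-s')\le\gamma/2$, the right side is at most $1-2\mu(s-s')+(1+8/\gamma)\|E\|^2$. Taking square roots gives the result.
\end{proof}

\subsection{The Polynomial and the Test Point}
Decompose $L\otimes I_r$ for stage $\sigma$ as
\[ \begin{bmatrix}A_\sigma&B_\sigma\\C_\sigma&\alpha_\sigma\end{bmatrix}\colon(\xi^\sigma)^\perp\oplus\C\xi^\sigma\to(\eta^\sigma)^\perp\oplus\C\eta^\sigma, \]
and recall that $\alpha_1=0$. Fix $x^0\in\C^g$ with $\|L(x^0)\|=1$. Pairing $L$ with top singular vectors of $L(x^0)$ gives a linear form $\ell$ with $\|\ell\|_L=\ell(x^0)=1$. For $D\ge3$, define
\[ P:=\begin{bmatrix}A_1+B_1\ell^{D-3}\alpha_2C_1&B_1\ell^{D-3}C_2\\B_2C_1&A_2\end{bmatrix}. \]
This polynomial has degree at most $D$. For any tuple and any vector $(a_1,a_2)$, set
\[ w_1=C_1a_1,\qquad w_2=C_2a_2+\alpha_2w_1,\qquad w_3=\ell^{D-3}w_2. \]
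If $(b_1,b_2)=P(a_1,a_2)$, then
\begin{equation}\label{eqn:loop}
\begin{bmatrix}A_1&B_1\\C_1&0\end{bmatrix}\begin{bmatrix}a_1\\w_3\end{bmatrix}=\begin{bmatrix}b_1\\w_1\end{bmatrix},\qquad\begin{bmatrix}A_2&B_2\\C_2&\alpha_2\end{bmatrix}\begin{bmatrix}a_2\\w_1\end{bmatrix}=\begin{bmatrix}b_2\\w_2\end{bmatrix}.
\end{equation}
On $\B_L$, both matrices are contractions and $\|w_3\|\le\|w_2\|$. Adding the two resulting inequalities for squared norms shows that $\|P\|_L\le1$.

Let $m=D-1$ and $H=H_1\oplus\dots\oplus H_m$, with indices taken modulo $m$. Here $H_3,\dots,H_m$ are copies of $H_1$, and $e_k\in H_k$ is the corresponding copy of $e_1$. For $\delta\ge0$, let $Y_\delta$ be the tuple on $H$ that maps each $H_k$ to $H_{k+1}$ and acts as
\[ (1+\delta)X^1\ \text{ on }H_1,\qquad X^2\ \text{ on }H_2,\qquad(x^0_1I,\dots,x^0_gI)\ \text{ on }H_k\text{ for }3\le k\le m. \]
Note that $Y_0\in\B_L$. Let $E_0$ be the orthogonal projection of $H$ onto $\{e_1,\dots,e_m\}^\perp$, and let $u=(u^1,u^2)$. By \eqref{eqn:hidden}, we have $E_0u=u$.

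\begin{lemma}\label{lem:gain}
The vector $u$ is nonzero, and there are $c_1,\delta_1>0$, independent of $D$, such that
\[ \|E_0P(Y_\delta)u\|\ge(1+c_1\delta)\|u\|\qquad\text{for }0\le\delta\le\delta_1. \]
\end{lemma}

\begin{proof}
Apply \eqref{eqn:loop} at $Y_\delta$ with $(a_1,a_2)=u$. The operator $\ell(Y_\delta)^{D-3}$ just carries $w_2\in H_3$ to its copy $w_3\in H_1$. So the vectors $w_i$ and $b_i$ are polynomials in $\delta$ that do not depend on $D$. At $\delta=0$, equation \eqref{eqn:split} gives $w_1=h_2$, $w_3=h_1$, and $(b_1,b_2)=(v^1,v^2)$. Thus the inputs of the two matrices in \eqref{eqn:loop} have the form $z^\sigma=\kappa^\sigma+O(\delta)$.

Since $\kappa^\sigma$ lies in the kernel of $I-L(X^\sigma)^*L(X^\sigma)$, we have $\|L(X^\sigma)z^\sigma\|^2=\|z^\sigma\|^2+O(\delta^2)$. Taking squared norms in \eqref{eqn:loop} and adding gives
\[ \|P(Y_\delta)u\|^2=\|u\|^2+2\delta\|\kappa^1\|^2+O(\delta^2). \]
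In particular, $u\ne0$. By \eqref{eqn:hidden}, $(I-E_0)P(Y_\delta)u=O(\delta)$. So applying $E_0$ changes the squared norm by only $O(\delta^2)$, and the lemma follows.
\end{proof}

\subsection{The Proof of Theorem \ref{thm:lower}}
Let $\widetilde P$ be an $N$-query product, and set $\Lambda=1+N/m$. Choose $c_2>0$, depending only on $L$, so small that
\[ 2c_2\le s_0,\qquad 8\Gamma c_2\le\mu/2,\qquad\mu c_2/2\le\min\{\delta_1,1/5\}. \]
Define $\vartheta=c_2/\Lambda^2$ and $\delta=\mu\vartheta/2$.

We first construct the weights. Let $t_1=0$ and
\[ t_{k+1}-t_k=\begin{cases}2\vartheta/m-\vartheta&\text{if }k=1,2,\\2\vartheta/m&\text{if }3\le k\le m.\end{cases} \]
These increments sum to zero, so the definition is consistent modulo $m$, and $|t_k|\le2\vartheta$. For $0\le n\le N$, set
\[ s_{n,k}=t_k-\frac{2\vartheta n}{m}\qquad\text{and}\qquad G_n=E_0+\sum_{k=1}^m\exp(s_{n,k})\,e_ke_k^*. \]
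Then $\|G_nG_{n-1}^{-1}\|\le1$ and $|s_{n,k}|\le2\vartheta\Lambda\le s_0$. Also, $s_{n-1,k}-s_{n,k+1}$ equals $\vartheta$ for $k=1,2$ and equals zero for $3\le k\le m$.

The operator $L(G_nY_\delta G_{n-1}^{-1})$ is a direct sum of $m$ pieces, one for each step $H_k\to H_{k+1}$. For $3\le k\le m$, the weights cancel, and the piece has norm one. For $k=2$, the weights do not affect the summand $X^\bullet$. For $k=1,2$, Lemma \ref{lem:slack} shows that the reweighted summand $L(X^\circ)$ has norm at most
\[ 1-\mu\vartheta+8\Gamma\vartheta^2\Lambda^2\le1-\delta. \]
This absorbs the factor $1+\delta$ in stage $1$. So \eqref{eqn:weights} holds. Since $G_0^{-1}u=u$ and $E_0G_N=E_0$, Lemma \ref{lem:weights} gives $\|E_0\widetilde P(Y_\delta)u\|\le\|u\|$. Writing $R=P-\widetilde P$ and using Lemma \ref{lem:gain}, we conclude that
\begin{equation}\label{eqn:outside}
\|R(Y_\delta)\|\ge c_1\delta.
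\end{equation}

It remains to return from $Y_\delta$ to the ball. Let $\rho=(1+\delta)^{1/m}$. Let $S$ act on $H_k$ as the scalar $\rho^{k-2}$ for $2\le k\le m+1$. Then
\[ SY_\delta S^{-1}=\rho Y_0\qquad\text{and}\qquad\|S\|\,\|S^{-1}\|\le1+\delta. \]
Since $\deg R\le N+D$, the maximum principle for $z\mapsto z^{N+D}R(Y_0/z)$ gives $\|R(\rho Y_0)\|\le\rho^{N+D}\|R\|_L$. As $D/m\le3/2$ and $\delta\Lambda\le1/5$,
\[ \|R(Y_\delta)\|\le(1+\delta)^{1+(N+D)/m}\|R\|_L\le(1+\delta)^{3\Lambda}\|R\|_L\le2\|R\|_L. \]
Together with \eqref{eqn:outside}, this gives $\|R\|_L\ge c_1c_2\mu/(4\Lambda^2)$. Finally, $\Lambda\le\frac32(1+N/D)$, and the theorem follows. \qed

\subsection{The Classification}
We can now combine the upper and lower bounds.

\begin{theorem}\label{thm:main}
Let $L$ be a layout.
\begin{itemize}
\item[a.] If $L$ is saturated, then $Q_L(D,\tau)=D$ for all $D\ge1$ and $\tau\ge0$.
\item[b.] If $L$ is not saturated, then there is a $c>0$ such that for all $D\ge3$ and $0<\tau\le1$,
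\[ c\,\frac{D}{\sqrt\tau}\le Q_L(D,\tau)\le 2.1\,\frac{D}{\sqrt\tau}. \]
Moreover, $Q_L(D,0)=\infty$ for all $D\ge3$.
\end{itemize}
\end{theorem}

\begin{proof}
For every layout, $Q_L(D,\tau)\ge D$, because an $N$-query product has degree at most $N$. So (a) follows from Theorem \ref{thm:saturated}. The upper bound in (b) is Theorem \ref{thm:upper}(b) with $d=0$, since $(1+\pi)/2<2.1$.

Let $P$ be as in Theorem \ref{thm:lower}. If $P/(1+\tau)$ is an $N$-query product, then $\tau\ge c_0(1+N/D)^{-2}$. This rules out $\tau=0$. For $\tau>0$, it gives
\[ 2Q_L(D,\tau)\ge D+Q_\tau(P)\ge D\sqrt{c_0/\tau}. \qedhere\]
\end{proof}

In particular, saturation does not depend on the choices made in reducing $L$. It also has an intrinsic description. A theorem of Smith \cite{sm00} states that a finite-dimensional operator space is injective if and only if it is completely isometric to a finite direct sum of full rectangular matrix spaces.

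\begin{corollary}\label{cor:injective}
For a layout $L$, the following are equivalent.
\begin{itemize}
\item[a.] Every $P$ with $\|P\|_L\le1$ is a $(\deg P)$-query product.
\item[b.] Every $P$ with $\|P\|_L\le1$ and $\deg P\le3$ is an $N$-query product for some $N$.
\item[c.] $L$ is saturated.
\item[d.] The operator space $\operatorname{span}\{L_1,\dots,L_g\}$ is injective.
\end{itemize}
\end{corollary}

\begin{proof}
The equivalence of (a), (b), and (c) follows from Theorem \ref{thm:main}. By Smith's theorem, (d) holds exactly when some saturated layout $L'$ satisfies $\|L'(X)\|=\|L(X)\|$ for all $X$. So (c) implies (d), and (d) implies (a) by Theorem \ref{thm:saturated} and Corollary \ref{cor:samenorm}.
\end{proof}

\begin{remark}
By Lemma \ref{lem:circuit}(b), Theorem \ref{thm:lower} applies to approximate circuits as well. If $L$ is not saturated, then reaching a small error $\epsilon$ with forward queries costs $\Omega(D/\sqrt\epsilon)$ in the worst case. By Theorem \ref{thm:inverse}, inverse queries give error zero at a cost below $4D$. For layouts other than patterns, we have not determined whether the same lower bound already holds for quadratic polynomials, or for polynomials with scalar coefficients.
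\end{remark}

\end{document}
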